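# A short proof of the Chaudhuri–Do theorem on 1-point recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhuri and Do proved that one-part weighted Hurwitz numbers satisfy a recursion of Harer–Zagier type when the weight function is rational and only finitely many parameters $q_k$ are nonzero. Their proof rests on Lipshitz's theory of D-finite series in several variables. We give a short proof that uses only basic facts about Schur functions and linear algebra. One differentiation turns the 1-point function into a finite sum of products of one-variable series, and these products lie in a finite-dimensional space closed under differentiation. The proof also gives explicit bounds on the size of the recursion.

## 1. Introduction

Let $G(z)$ be a power series with $G(0)=1$, and let $q_1,q_2,\ldots\in\mathbb C$. Write the Schur functions $s_\lambda$ as polynomials in the power sums $p_1,p_2,\ldots$, and let $c(\square)$ be the content (column minus row) of a box. The weighted Hurwitz numbers $N_{g,n}$ are defined by

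$$
\begin{aligned}
Z&=\sum_\lambda s_\lambda(p_1,p_2,\ldots)\,s_\lambda\!\left(\tfrac{q_1}{\hbar},\tfrac{q_2}{\hbar},\ldots\right)\prod_{\square\in\lambda}G(c(\square)\hbar)\\
&=\exp\Bigg[\sum_{g\ge0}\sum_{n\ge1}\sum_{d_1,\ldots,d_n\ge1}N_{g,n}(d_1,\ldots,d_n)\,\frac{\hbar^{2g-2+n}}{n!}\,p_{d_1}\cdots p_{d_n}\Bigg].
\end{aligned}
$$

Put $n_g(d)=d\,N_{g,1}(d)$, with $n_g(d)=0$ if $g<0$ or $d<1$.

**Theorem 1** (Chaudhuri–Do [4, Theorem 1.2]). *Suppose that $G$ is a rational function with $G(0)=1$ and that only finitely many $q_k$ are nonzero. Then there are complex polynomials $c_{ij}$, not all zero, such that*

$$
\sum_{i=0}^{i_{\max}}\sum_{j=0}^{j_{\max}}c_{ij}(d)\,n_{g-i}(d-j)=0\qquad\text{for all integers } g,d. \tag{1}
$$

If all the $q_k$ vanish, then $Z=1$ and there is nothing to prove. We therefore write

$$
Q(z)=q_1z+\cdots+q_rz^r\quad(q_r\ne0),\qquad G=A/B,\qquad L=\max(r\deg A,\ r\deg B+1),
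$$

where $A$ and $B$ are polynomials with $A(0)=B(0)=1$.

### Previous results

The first instance of Theorem 1 is the Harer–Zagier recursion for one-face maps [9], where $G=1+z$ and $Q=z^2$. The case of one-face dessins d'enfant is due to Do and Norbury [6]; see also Chekhov [5].

The only proof of the full theorem known to me is that of Chaudhuri and Do. For $Q=z$ they observe that $d\sum_g n_g(d)\hbar^{2g-1}$ is a convolution of two hypergeometric sequences. For general $Q$ they obtain a nested sum

$$
\sum_{k=1}^d a_kb_{d-k}\sum_{\ell=0}^{k-1}u_\ell v_{d-\ell}.
$$

They show that it is holonomic by building a series in four variables and applying Cauchy products, two restrictions to polyhedral regions, a diagonal and a specialisation [4, Lemma 4.7]. The restrictions and the diagonal rely on Lipshitz's theorem that diagonals of D-finite series are D-finite [10].

For polynomial $G$, Alexandrov, Chapuy, Eynard and Harnad [1, 2] construct a finite-rank differential system and a Christoffel–Darboux formula for the pair correlator. Eynard, Mitsios and Oukassi [7] derive linear differential equations for the correlators of such systems. Together these works suggest a second route in the polynomial case.

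### What is new

The main contribution is the proof of Theorem 1 in Section 2. It replaces the nested sum by the finite bilinear formula (4), whose coefficients are just the numbers $q_k$. It treats all $G$ and $Q$ in the theorem at once. It invokes no theorem about holonomic functions, in one variable or several, and no result from [4] or from the theory of integrable systems. The only facts quoted are Pieri's rule, the Hall inner product and the generating series for complete and elementary symmetric functions.

The proof is also quantitative. Chaudhuri and Do remark that simultaneous bounds on the order and degree of (1) could be extracted from their closure operations, but they do not compute them [4, §4.4]. We obtain the following.

**Theorem 2.** *There is a recursion (1) with $\deg c_{ij}\le L^2+1$. There is also one that satisfies all three bounds*

$$
\deg c_{ij}\le4L^2,\qquad i_{\max}\le4L^2,\qquad j_{\max}\le4rL^2.
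$$

### Sources of the ideas

Using the Euler operator to cancel a denominator $z-w$ is a device of Borodin and Okounkov [3, Remark 2]. Up to normalisation, the series $\phi_i$ below and their two recurrences are the adapted basis and its recurrences from [1, 2], where the reduction to finite rank is carried out for polynomial $G$. Formula (4) is analogous to the formula for the derivative of the GUE density, which Haagerup and Thorbjørnsen [8] use to derive the Harer–Zagier recursion. The final linear dependence argument is standard [12, 7].

## 2. Proof of Theorem 1

Let $K=\mathbb C(\hbar)$, viewed inside $\mathbb C((\hbar))$. A bar denotes the substitution $\hbar\mapsto-\hbar$. Put

$$
F(x)=\sum_{g,d}n_g(d)\,\hbar^{2g-1}x^d,\qquad \rho_a=\prod_{c=1}^aG(c\hbar),\qquad \theta=x\frac{d}{dx},\qquad D=\hbar\theta.
$$

### Step 1. Only hooks contribute

The facts quoted in this step are in [11, Chapter I, §§2, 4, 5]. The complete and elementary symmetric functions have generating series

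$$
H(z)=\sum_{m\ge0}h_mz^m=\exp\sum_{k\ge1}\frac{p_kz^k}{k},\qquad \sum_{m\ge0}e_m(-z)^m=\frac1{H(z)}.
$$

Let $(a|b)$ denote the hook partition $(a+1,1^b)$. Pieri's rule gives $h_ae_b=s_{(a-1|b)}+s_{(a|b-1)}$ for $(a,b)\ne(0,0)$, where terms with a negative index are omitted. Multiplying by $z^a(-w)^b$ and summing gives

$$
\frac{H(z)}{H(w)}-1=(z-w)\sum_{a,b\ge0}(-1)^bs_{(a|b)}\,z^aw^b. \tag{2}
$$

Differentiating (2) in $z$ and setting $w=z$ gives $p_d=\sum_{a+b+1=d}(-1)^bs_{(a|b)}$. For the Hall inner product, the Schur functions are orthonormal, and $\langle p_d,f\rangle$ is $d$ times the coefficient of the monomial $p_d$ in $f$. So the coefficient of $p_d$ in $s_\lambda$ is $(-1)^b/d$ if $\lambda=(a|b)$ has size $d$, and is zero otherwise.

Since $Z=1$ when all $p_k=0$, the series $Z$ and $\log Z$ have the same linear part in the $p_k$. The contents of $(a|b)$ are $-b,\ldots,a$, so its content product is $\rho_a\bar\rho_b$. Hence

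$$
F(x)=\sum_{a,b\ge0}(-1)^bs_{(a|b)}\,\rho_a\bar\rho_b\,x^{a+b+1}. \tag{3}
$$

In (3) and from now on, all symmetric functions are evaluated at $p_k=q_k/\hbar$. In particular,

$$
\hbar zH'(z)=Q(z)H(z),\qquad 1/H=\bar H.
$$

### Step 2. The derivative of $F$ is a finite sum of products

Set $h_m=0$ for $m<0$, and define

$$
\phi_i(x)=\sum_{a\ge0}\rho_a\,h_{a-i}\,x^a\in K[[x]]\qquad(i\ge0).
$$

We claim that

$$
\boxed{\ \hbar F'(x)=\sum_{\substack{i,j\ge0\\ i+j<r}}q_{i+j+1}\,\phi_i(x)\,\bar\phi_j(x).\ } \tag{4}
$$

Apply $\hbar(z\partial_z+w\partial_w)$ to (2). This operator multiplies $(z-w)z^aw^b$ by $\hbar(a+b+1)$. It multiplies $H(z)/H(w)=H(z)\bar H(w)$ by

$$
Q(z)-Q(w)=(z-w)\sum_{i+j<r}q_{i+j+1}z^iw^j.
$$

Cancel $z-w$ and compare coefficients of $z^aw^b$:

$$
\hbar(a+b+1)(-1)^bs_{(a|b)}=\sum_{i+j<r}q_{i+j+1}\,h_{a-i}\,\bar h_{b-j}.
$$

Multiply by $\rho_a\bar\rho_b\,x^{a+b}$ and sum over $a,b\ge0$. By (3), the result is (4).

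### Step 3. The $\phi_i$ span a space of dimension at most $L$

The identities $\hbar m\,h_m=\sum_kq_kh_{m-k}$ and $B(a\hbar)\rho_a=A(a\hbar)\rho_{a-1}$ give, coefficient by coefficient,

$$
D\phi_i=i\hbar\,\phi_i+q_1\phi_{i+1}+\cdots+q_r\phi_{i+r}, \tag{5}
$$

$$
B(D)\,\phi_{i+1}=x\,A(D+\hbar)\,\phi_i. \tag{6}
$$

Expand both sides of (6) using (5). Each application of $D$ raises the top index by $r$ and multiplies the top coefficient by $q_r\neq0$. So the left side becomes a $\mathbb C[\hbar]$-combination of the $\phi_m$ with top index $i+1+r\deg B$. The right side becomes $x$ times such a combination with top index $i+r\deg A$. In both combinations the top coefficient is a nonzero complex number independent of $i$.

The larger of the two top indices is $i+L$. The top terms cannot cancel, because only one of them carries the factor $x$. Therefore

$$
\delta(x)\,\phi_{i+L}=\sum_{0\le m<i+L}(u_{im}+x\,v_{im})\,\phi_m\qquad(i\ge0), \tag{7}
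$$

where $u_{im},v_{im}\in\mathbb C[\hbar]$, and $\delta\in\mathbb C[x]$ is nonzero, independent of $i$ and of degree at most one. By induction, every $\phi_i$ is a $K(x)$-linear combination of $\phi_0,\ldots,\phi_{L-1}$.

### Step 4. A linear dependence gives the recursion

Let $V\subset K((x))$ be the $K(x)$-span of all the products $\phi_i\bar\phi_j$. By Step 3 and its barred version, $\dim V\le L^2$. By (5), its barred version and the Leibniz rule, $\theta V\subseteq V$. By (4), $\theta F\in V$.

Hence $\theta F,\theta^2F,\ldots,\theta^{L^2+1}F$ are linearly dependent over $K(x)=\mathbb C(\hbar,x)$. Clearing denominators gives a finite sum

$$
\sum_{s,j\ge0}\hbar^sx^jP_{sj}(\theta)\,F=0, \tag{8}
$$

where the $P_{sj}$ are complex polynomials, not all zero. Multiplying by $\hbar$ if necessary, we may assume that $P_{sj}\ne0$ for some even $s$. Since $F$ contains only odd powers of $\hbar$, the coefficient of $\hbar^{2g-1}x^d$ in (8) is

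$$
\sum_{i,j}P_{2i,j}(d-j)\,n_{g-i}(d-j)=0.
$$

This is (1), with $c_{ij}(d)=P_{2i,j}(d-j)$. ∎

## 3. Proof of Theorem 2

The polynomials in (8) have degree at most $L^2+1$, which proves the first assertion. For the second, we repeat the dimension count over $\mathbb C$. Put $M=4L^2$.

Give the expression $\hbar^sx^t\phi_i\bar\phi_j$ the *weight* $rs+i+j$. This is only bookkeeping, and no linear independence of these expressions is assumed. Multiplying by $\hbar$ raises weight by $r$. Applying $D$ by means of (5) and its barred version raises weight by at most $r$. This has two consequences.

1. Every term $\hbar^s\phi_m$ arising in the expansion of (6) has $rs+m\le i+L$. So rewriting an expression by (7), or by its barred version, never raises weight.

2. By (4), the series $x^{-1}D^kF=(D+\hbar)^{k-1}(\hbar F')$ is a $\mathbb C$-combination of expressions $\hbar^s\phi_i\bar\phi_j$ of weight at most $rk-1$.

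For $1\le k\le M$, multiply $x^{-1}D^kF$ by $\delta^{rM-1}$, and rewrite each term by (7) and its barred version until $i,j<L$. Each step uses one factor $\delta=\bar\delta$, lowers $i+j$, and introduces coefficients of degree at most one in $x$. Initially $i+j\le rM-1$, so there are enough factors $\delta$. Each unused factor also has degree at most one. It follows that $\delta^{rM-1}x^{-1}D^kF$ lies in the $\mathbb C$-span of

$$
\hbar^sx^t\phi_i\bar\phi_j\qquad(0\le s<M,\quad 0\le t<rM,\quad 0\le i,j<L).
$$

Now consider the family

$$
\hbar^sx^tD^kF\qquad(0\le s\le M,\quad 0\le t\le rM,\quad 1\le k\le M).
$$

It has more than $rM^3$ members. After multiplication by $\delta^{rM-1}/x$, all of them lie in a complex vector space of dimension at most $2M\cdot2rM\cdot L^2=rM^3$. So the family is linearly dependent over $\mathbb C$.

The operators $\hbar^sx^tD^k=\hbar^{s+k}x^t\theta^k$ are distinct monomials. Dividing the dependence by $\hbar$ therefore gives a nontrivial relation (8) of degree at most $2M-1$ in $\hbar$, at most $rM$ in $x$ and at most $M$ in $\theta$. The coefficient extraction of Step 4 then gives (1) with $i_{\max}\le M$, $j_{\max}\le rM$ and $\deg c_{ij}\le M$. ∎

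## 4. An example by hand

Take $G=1/(1-z)$ and $Q=z$, which gives the monotone Hurwitz numbers. Chaudhuri and Do found their recursion by computer algebra [4, §4.4]. Here (5) and (6) with $i=0$, together with their barred versions, read

$$
D\phi_0=\phi_1,\qquad D\phi_1=\phi_1-x\phi_0,\qquad D\bar\phi_0=-\bar\phi_1,\qquad D\bar\phi_1=-\bar\phi_1+x\bar\phi_0.
$$

By (4), the series $Y=\hbar F'$ equals $\phi_0\bar\phi_0$. Differentiating three times gives

$$
\begin{aligned}
DY&=\phi_1\bar\phi_0-\phi_0\bar\phi_1,\\
D^2Y&=\phi_1\bar\phi_0+\phi_0\bar\phi_1-2\phi_1\bar\phi_1-2xY,\\
D^3Y&=(1-4x)\,DY-2\hbar xY.
\end{aligned}
$$

Substitute $Y=\sum d\,n_g(d)\,\hbar^{2g}x^{d-1}$ into the last equation, take the coefficient of $\hbar^{2g+1}x^{d-1}$, and divide by $d-1$. For $d\ge2$ this gives their recursion

$$
d\,n_g(d)=2(2d-3)\,n_g(d-1)+d(d-1)^2\,n_{g-1}(d).
$$
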